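# Non-Abelian Floquet Spin Liquids in Nearly Constant Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic sequences of two-qubit gates can realize the non-abelian phase of Kitaev's honeycomb model, but the circuits that prepare its states become deeper as the number of spins $N$ grows. On reconfigurable qubits with measurement and feedforward, the best known depth with $O(N)$ qubits is $O(\log N)$. We reduce it to $O((\log^*N)^2)$, where $\log^*$ is the iterated logarithm, at any inverse-polynomial error in the many-body state. Alternatively, the depth can be made constant with $O(N\log\cdots\log N)$ qubits, for any fixed number of logarithms. The construction prepares a coarse approximation and refines it with very weak corrections. Each correction is rarely active, so many parts of the lattice can share the ancillas that implement it. The method also prepares states containing Majorana zero modes, and we show how to apply braid operations to these modes and read out their fusion channels in constant depth.

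## I. Introduction

Measurement and feedforward can create long-range entanglement much faster than unitary dynamics. For fixed-point states such as the toric code, a constant number of gate layers suffices. Chiral spin liquids are harder to prepare, because their correlations have exponential tails that a circuit must reproduce more accurately as the system grows. The standard example is the non-abelian phase of Kitaev's honeycomb model [1], whose vortices bind Majorana zero modes.

Kalinowski, Maskara, and Lukin [2] showed that this phase arises as a Floquet spin liquid under a repeated cycle of link gates. They designed protocols for its preparation, control, and readout, and the phase has since been probed in an atom array [3]. Their variational preparation takes about $28+0.3L^2$ layers for $N=2L^2$ spins. Yu and Gao [4] later proved that $\Theta(L)$ is the optimal depth for exact preparation of representative states with local unitary gates. With reconfigurable connectivity and feedforward, Maskara *et al.* [5] reached depth $O(\log N)$ on $O(N)$ qubits by using the fermionic Fourier transform. To our knowledge, this is the best previous bound at finite ancilla density.

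Here we show that, with the same operations, almost all of the remaining growth can be removed. For every $k$, depth $O(k^2)$ and $O(N\log^{(k)}N)$ qubits suffice, where $\log^{(k)}$ is the logarithm applied $k$ times. The error is measured on the full many-body state.

We note three related lines of work. First, a $p+ip$ superconductor can be prepared together with its conjugate by finite-time Hamiltonian evolution, and measurements then turn it into a spin liquid [6,7]. We use both ideas. Finite evolution time, however, does not give constant gate depth at fixed many-body error. Second, normal matrix product states in one dimension can be prepared in adaptive depth $O(\log\log N)$ [8]. Third, recent theorems flatten broad classes of circuits to constant depth, with polynomial or exponential growth in the number of qubits [9,10]. Our contribution is a multiscale construction, together with a way of sharing ancillas, that keeps the overhead per spin nearly constant.

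## II. Floquet spin liquid

Consider a honeycomb lattice of $L\times L$ unit cells on a torus. Each spin is written in terms of Majorana operators as $\sigma_j^\alpha=ib_j^\alpha c_j$, with the constraint $D_j=b_j^xb_j^yb_j^zc_j=1$ [1]. The link variables $u_{ij}=ib_i^\alpha b_j^\alpha$ are conserved, and we fix their values.

Let $w_{ij}$ be $u_{ij}$ times the sign of the coupling on that link. We call a plaquette a *vortex* if the flux of $w$ through it is $-1$. This includes the pseudo-vortices that Ref. [2] creates by flipping couplings.

For each link direction $\alpha$, the signs $w_{ij}$ form a real antisymmetric matrix $A_\alpha$ with $A_\alpha^2=-1$. We consider Hamiltonians

$$
H=\frac i4\sum_{ij}A_{ij}c_ic_j,\qquad A=\sum_{a=1}^{n}\frac{\lambda_a}{2}\,(T_a-T_a^{T}),\tag{1}
$$

where $\lambda_a>0$ and each $T_a$ is an orthogonal matrix given by a fixed polynomial in $A_x,A_y,A_z$. We assume that on the infinite vortex-free lattice the spectrum of $iA$ avoids $(-\Delta,\Delta)$. We set $\Lambda=\sum_a\lambda_a$ and $\delta=\Delta/\Lambda$.

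Equation (1) covers both models of interest. The first is Kitaev's isotropic model with its three-spin term, which is the target of Ref. [2]. There the $T_a$ are, up to signs, $A_x,A_y,A_z,A_xA_y,A_yA_z,A_zA_x$. It is gapped, with Chern number $\pm1$ [1].

The second is the drive $e^{-iH_X\tau}e^{-iH_Y\tau}e^{-iH_Z\tau}$ itself, where $H_X,H_Y,H_Z$ are the three link Hamiltonians with coupling $J$. It rotates the Majorana operators by

$$
T=\prod_{\alpha}(\cos\theta+A_\alpha\sin\theta),\qquad|\theta|=2J\tau .\tag{2}
$$

The ground state of Eq. (1) with this single $T$ is an exact Floquet eigenstate. It is gapped for $0<J\tau<\pi/6$ (Appendix A).

A pure Gaussian state $|\Gamma\rangle$ is specified by its covariance matrix $\Gamma_{ij}=\frac i2\langle[c_i,c_j]\rangle$, which obeys $\Gamma^2=-1$. We call the eigenmodes of $iA$ with $|E|<\Delta/2$ *bound modes*. A *low-energy state* is a physical spin state whose matter fermions are in a pure Gaussian state with all other modes empty. Thus $\Gamma=-A/|A|$ outside the bound modes.

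Without vortices, the low-energy states are the ground states of the vortex-free sectors. With vortices, they include the states obtained by ideal pair creation, braiding, and fusion of Majorana zero modes.

## III. Adaptive implementation

We use the circuit model of Ref. [5]. A layer consists of disjoint one- and two-qubit gates on arbitrary pairs of qubits, or of single-qubit measurements. Pauli corrections may depend on parities of earlier outcomes. The depth counts these layers, and it does not count qubit transport or classical parity computations.

Throughout, $\log x$ means $\max\{1,\log_2x\}$, and $\log^*N$ is the least $k$ with $\log^{(k)}N=1$. The error $\varepsilon$ may be any number such that $\log(1/\varepsilon)$ is bounded by a fixed power of $\log N$. Constants depend only on that power and on the couplings.

**Main result.** *For every $1\le k\le\log^*N$, every low-energy state with $M$ vortices can be prepared from a product state, without postselection and within trace distance $\varepsilon$, using*

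$$
\text{depth } O(k^2)\quad\text{and}\quad O(N\log^{(k)}N)+\mathrm{poly}(M\log N)\ \text{ qubits}.\tag{3}
$$

We say that an operation has *cost* $s$ if it can be implemented exactly in constant depth on $O(s)$ qubits. We use three known facts.

- **(F1)** A Clifford circuit with $G$ gates on $m$ qubits has cost $m+G$, by gate teleportation [11]. In particular, fan-out and parity gates have linear cost.
- **(F2)** The OR of $m$ bits can be computed coherently at cost $m\log m$. Any function computed by constant-depth threshold circuits of polynomial size has polynomial cost [12]. This includes counting, comparison, summation, and sorting.
- **(F3)** Every unitary on $\log m$ qubits has cost $\mathrm{poly}(m)$ [10].

The circuits in (F2) and (F3) are unitary circuits with fan-out gates and clean ancillas. They can therefore be inverted or controlled with constant overhead.

Fermions are stored in a Jordan–Wigner encoding. Appendix A shows that the mode reorderings we need have cost $N$, as does conversion to and from the spins. Appendix B shows that every Gaussian unitary on $m$ modes has cost $\mathrm{poly}(m)$.

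## IV. State preparation

### A. Strictly local approximations

A translation-invariant chiral Gaussian state cannot have a covariance matrix of finite range [13]. This obstruction disappears after auxiliary copies of the lattice are added.

Appendix C constructs pure covariance matrices $\Gamma_\ell$, for $\ell=1,2,\ldots$, on $4n$ copies. Their blocks are polynomials in the $A_\alpha$, and their range is at most $r=r_0\ell$ cells for a constant integer $r_0$. They approximate a pure covariance matrix $\widehat\Gamma$ that is the direct sum of the target $\Gamma$ and a state of the other copies. If there is no vortex within distance $r$ of the Majorana operator $i$, then

$$
\|(\Gamma_\ell-\widehat\Gamma)e_i\|\le5e^{-\delta^2\ell/8},\tag{4}
$$

where $e_i$ is a coordinate vector.

To prepare $|\Gamma_\ell\rangle$, give each $c_i$ a partner $c_i'$ and start from the state $|\Omega\rangle$ with $ic_ic_i'=1$. This is a product state over unit cells. Writing $c(v)=\sum_iv_ic_i$, define

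$$
R=\prod_iR_i,\qquad R_i=\exp\!\Big[\frac\pi8\,c_i'\,c(\Gamma_\ell e_i)\Big].\tag{5}
$$

The vectors $\Gamma_\ell e_i$ are orthonormal, so the $R_i$ commute. This is a fermionic form of the doubling construction of Ref. [14]. For real $v$, direct conjugation gives

$$
\sqrt2\,R\,[c(v)-ic'(v)]\,R^\dagger=[c(v)+ic(\Gamma_\ell v)]-i\,[c'(v)-ic'(\Gamma_\ell v)] .
$$

The operators $c(v)-ic'(v)$ annihilate $|\Omega\rangle$ and determine it uniquely. The two brackets on the right annihilate $|\Gamma_\ell\rangle$ and $|{-\Gamma_\ell}\rangle$, respectively. Hence $R|\Omega\rangle=|\Gamma_\ell\rangle|{-\Gamma_\ell}\rangle$ up to a phase.

Divide each axis into $2\lfloor L/16r\rfloor$ intervals whose lengths differ by at most one. This cuts the torus into blocks of at most four shapes, with sides between $8r$ and $16r+1$. Give each block one of four colors according to the parities of its two coordinates. Blocks of the same color remain disjoint when enlarged by $3r$ on every side.

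Let $R_B=\prod_{i\in B}R_i$, and let $R_{(\gamma)}$ be the product of $R_B$ over the blocks of color $\gamma$. Each $R_{(\gamma)}$ is a layer of Gaussian unitaries on disjoint sets of $O(\ell^2)$ modes. Thus $R$ has cost $N\,\mathrm{poly}(\ell)$.

Equation (4) calls for $\ell\sim\log(N/\varepsilon)$. To avoid the corresponding overhead, we use this direct circuit only at a much smaller $\ell$ and then correct the state.

### B. Weak corrections

Let $R$ and $R'$ belong to two scales $\ell<\ell'$, with ranges $r$ and $r'$. Use the blocks of the larger scale for both. With $Z_\gamma=R_{(1)}\cdots R_{(\gamma-1)}$, cancellation of adjacent factors gives

$$
R'R^\dagger=\prod_{\gamma=1}^4\ \prod_{B\text{ of color }\gamma}U_B,\qquad U_B=Z_\gamma R_B'R_B^\dagger Z_\gamma^\dagger ,\tag{6}
$$

where the colors are ordered from left to right. The operator $Z_\gamma$ is a product of commuting rotations of radius $r$. Therefore $U_B$ is supported within distance $r'+2r\le3r'$ of $B$, and gates of the same color are disjoint.

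Only $O(M)$ enlarged blocks meet a vortex. We apply their gates directly, at total cost $M\,\mathrm{poly}(\ell')$.

On every other enlarged block, $w$ can be made uniform by a gauge transformation $c_i\to\pm c_i$, which is a Pauli operation on the qubits. After this transformation, $U_B$ depends only on the color and shape of $B$. These gates therefore form at most 16 layers, each consisting of identical gates.

They are also close to the identity. Indeed,

$$
R_i'-R_i=\sin(\pi/8)\,c_i'\,c\big((\Gamma_{\ell'}-\Gamma_\ell)e_i\big)
$$

is a Gaussian unitary multiplied by $\beta_i=\sin(\pi/8)\|(\Gamma_{\ell'}-\Gamma_\ell)e_i\|$. Replacing the factors of $R_B$ by those of $R_B'$ one at a time gives the exact expansion

$$
U_B=1+\sum_{i\in B}\beta_iU_i,\qquad\beta\equiv\sum_i\beta_i=O(\ell'^2)\,e^{-\delta^2\ell/8}.\tag{7}
$$

Here the $U_i$ are even Gaussian unitaries on the enlarged block, and the bound follows from Eq. (4).

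### C. Sharing processors

We implement Eq. (7) as a linear combination of unitaries [15]. Attach to each block a *flag* qubit, an index register of $O(\log\ell')$ qubits, and one spare qubit. We call the enlarged block together with these ancillas a *packet*. It has $s=\Theta(\ell'^2)$ qubits.

Let $\mathcal E$ prepare $\sum_i\sqrt{\beta_i/\beta}\,|i\rangle$ in the index register, apply $U_i$ conditioned on $i$, and undo the preparation. For the conditional step, we move the data to the $i$th of $O(s)$ work registers, apply all the controlled $U_i$ in parallel, and move the data back. Thus $\mathcal E$ has cost $\mathrm{poly}(s)$. Let $\mathcal F$ be $\mathcal E$ controlled by the flag.

For $\beta\le1$, define $\mathcal A$ by the following steps:

1. Rotate the flag from $|0\rangle$ to $(|0\rangle+\sqrt\beta|1\rangle)/\sqrt{1+\beta}$.
2. Apply $\mathcal F$ and undo the flag rotation.
3. Rotate the spare qubit so that its amplitude to remain in $|0\rangle$ is $(1+\beta)/2$.

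Then $\langle0|\mathcal A|0\rangle=U_B/2$, where $|0\rangle$ refers to all three ancilla registers. With $\mathcal R=1-2|0\rangle\langle0|$, oblivious amplitude amplification [15] gives the identity

$$
-\mathcal A\mathcal R\mathcal A^\dagger\mathcal R\mathcal A\,|0\rangle|\psi\rangle=|0\rangle\,U_B|\psi\rangle .\tag{8}
$$

Everything in this circuit has cost $s$, except the three calls to $\mathcal F$ or $\mathcal F^\dagger$.

These calls are rarely active, as in the simulation of fractional queries [16]. At most five flag rotations precede any call, and each is within $\sqrt\beta$ of the identity. All other steps preserve the flag. For any input, the amplitude of a raised flag is therefore at most $5\sqrt\beta$.

The circuits on different packets form a tensor product, so these operator-norm bounds multiply. For every set $\mathcal T$ of packets,

$$
\Pr[\text{all flags in }\mathcal T\text{ are raised}]\le p^{|\mathcal T|},\qquad p=25\beta .\tag{9}
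$$

We can therefore build a small number of processors for $\mathcal F$ and route the flagged packets to them coherently. Appendix D does this in rounds, each of total cost $N$. If $\mathcal F$ has cost $\rho s$, the first round requires an integer $g$, larger than a fixed constant, such that

$$
s\ge g^2,\qquad\rho\le2^g,\qquad p\le2^{-g^3}.\tag{10}
$$

Packets in overloaded regions wait for the next round, in which $g$ is replaced by $\lfloor2^{g/3}\rfloor$. We cap $g$ at $g_*=\lceil C\log\log N\rceil$, with $C$ large, and stop after the round that uses $g_*$. The remaining error in the state vector is

$$
O\Big(\sqrt{N\,2^{-2^{g_*}}}\Big)\le\varepsilon/N^2 .\tag{11}
$$

### D. The complete circuit

Choose scales $\ell_1<\cdots<\ell_m$ from the top down by

$$
\ell_m=\lceil C'\log(N/\varepsilon)\rceil,\qquad\ell_j=\lceil(\log\ell_{j+1})^4\rceil .\tag{12}
$$

Stop after $k$ steps, or earlier if the next scale would fall below a large constant. By induction, the scale reached after $t\ge1$ steps lies between $\log^{(t+1)}N$ and a fixed multiple of $(\log^{(t+1)}N)^4$. If we stop early, $\ell_1=O(1)$.

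The circuit first prepares the state at scale $\ell_1$ directly. This has cost $N\,\mathrm{poly}(\ell_1)=O(N\log^{(k)}N)$.

It then applies Eq. (6) between each pair of consecutive scales. For the step from $\ell_j$ to $\ell_{j+1}$ we have $\rho=\mathrm{poly}(\ell_{j+1})$, so we may take $g=\Theta(\log\ell_{j+1})$. Then $g^3=O(\ell_j^{3/4})$, while $p=e^{-\Omega(\ell_j)}$ by Eq. (7). All three conditions in Eq. (10) hold once the smallest scale is a large enough constant.

For large $g$, two iterations of $g\mapsto\lfloor2^{g/3}\rfloor$ exceed $2^g$. Hence $O(k)$ rounds take each starting value of $g$ to $g_*$. There are at most $k$ corrections, each with at most 16 layers and three calls per layer. The total depth is $O(k^2)$, and the ancillas are reused between steps.

Equation (9) holds for the ideal state at every call. The errors in Eq. (11) therefore add, and their sum is below $\varepsilon/2$.

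We have now prepared $|\Gamma_{\ell_m}\rangle$, which agrees with the target away from the vortices. One Gaussian unitary near the vortices, of cost $N+\mathrm{poly}(M\log N)$, brings it within $\varepsilon/2$ of $|\widehat\Gamma\rangle$ (Appendix E). Finally, we discard the auxiliary copies and convert the fermions to spins (Appendix A). These last steps cannot increase the trace distance.

This proves Eq. (3) for large $N$. Bounded $N$ is covered by Appendices A and B alone.

## V. Controlling non-abelian excitations

Exchanging two zero modes $\gamma_1,\gamma_2$ acts on the logical space as $\exp(\pm\frac\pi4\gamma_1\gamma_2)$, up to a phase [17]. Their fusion channel is the value of $i\gamma_1\gamma_2$.

Appendix E shows that any even Gaussian unitary of the bound modes can be applied in constant depth, with error $\varepsilon$, on $O(N)+\mathrm{poly}(M\log N)$ qubits. This includes the logical action of a braid of any length. The same resources suffice to measure the fusion channels of any set of disjoint pairs. For comparison, the local composite-pulse readout of Ref. [2] has contrast $0.89$.

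The physical transport sequence can also be compressed, at a larger cost. In a fixed sector, any sequence of link gates with arbitrary angles acts as one Gaussian unitary. By Appendices A and B, it has an exact constant-depth implementation on $\mathrm{poly}(N)$ qubits, regardless of its length.

## VI. Resource estimates

Table I compares the preparation methods for a system without vortices. The last two rows are the cases $k=\log^*N$ and fixed $k$ of Eq. (3). They remain valid with up to $N^{\nu}$ vortices, for some constant $\nu>0$.

**Table I.** Resources for preparing the non-abelian phase.

| Method | Operations | Depth | Qubits | Accuracy |
|---|---|---|---|---|
| Variational pulses [2] | Projection and link gates | $28+0.3L^2$ (numerical fit) | $O(N)$ | Fidelity $0.9$ |
| Signal processing [4] | Link gates | $\Theta(L)$ | $O(N)$ | Exact, representative state |
| Fourier transform [5] | Reconfigurable, adaptive | $O(\log N)$ | $O(N)$ | Exact |
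| This work | Reconfigurable, adaptive | $O((\log^*N)^2)$ | $O(N)$ | Error $\varepsilon$ |
| This work | Reconfigurable, adaptive | $O(1)$ | $O(N\log^{(k)}N)$ | Error $\varepsilon$ |

At finite ancilla density, the total number of gates also falls, from $O(N\log N)$ to $O(N(\log^*N)^2)$.

These improvements are asymptotic. The constants in the routing step are very large, and we claim no advantage at present system sizes. We also assume noiseless gates with exactly specified angles.

## VII. Discussion and outlook

The exponential tails of a chiral spin liquid require very little additional depth or space in an adaptive circuit. The corrections that produce long-distance correlations are complicated, but they are weak enough that their processors can be shared. Of the spectrum, the argument uses only the gap, so it applies to every Chern number realized by Eq. (1).

We have not determined whether constant depth and constant ancilla density can be achieved together. Our routing also relies on non-local connectivity, and the best trade-off on a fixed planar lattice is a separate question. Interacting perturbations are a natural next case. Appendix D does not use Gaussianity, so the main missing ingredient is an efficient constant-depth circuit for the corresponding block corrections.

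## Appendix A: Floquet gap and fermion encoding

### 1. Gap of the drive

In momentum space, $A_\alpha$ is off-diagonal with entries $e^{iq_\alpha}$ and $-e^{-iq_\alpha}$, where $q_z=0$. The eigenvalues $e^{\pm i\omega}$ of Eq. (2) therefore satisfy

$$
\cos\omega=\cos^3\theta-\cos\theta\sin^2\theta\sum_{\alpha<\alpha'}\cos(q_\alpha-q_{\alpha'}).
$$

The sum equals $(|\sum_\alpha e^{iq_\alpha}|^2-3)/2$, so it lies in $[-3/2,3]$. For $0<|\theta|<\pi/3$,

$$
-1<\cos3\theta\le\cos\omega\le\tfrac12\cos\theta\,(3-\cos^2\theta)<1 .
$$

The energies $\pm\sin\omega$ of Eq. (1) are thus bounded away from zero. The phases of this drive at larger angles are studied in Ref. [18].

### 2. Reordering modes

We pair Majorana operators into complex modes within each unit cell. Changing the Jordan–Wigner order relabels the qubits and multiplies each occupation state by

$$
(-1)^{\sum_in_i\sum_{j\in I(i)}n_j}.
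$$

Here $I(i)$ is the set of modes that precede $i$ in the old order but not in the new one. We evaluate this sign with prefix parities, following the idea of Ref. [5].

Label the modes by their two cell coordinates and an index within the cell. Suppose that, in each order, the predecessors of every mode form a union of $O(1)$ coordinate boxes. Then each $I(i)$ is a disjoint union of $O(1)$ boxes.

Three sweeps of CNOT gates compute into ancillas the parities of all boxes anchored at the origin. The parity of any other box is a sum of at most eight of these. The sign therefore needs $O(1)$ controlled-$Z$ gates per mode, after which the ancillas are uncomputed. By (F1), the reordering has cost $N$.

This covers row order, column order, and the separation of copies. It also covers any order that cuts both axes into intervals and lists the resulting rectangles one after another. In such an order the enlarged blocks of one color are contiguous, so an even operator on a block acts only on its own qubits.

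We also need to move an arbitrary set of $m$ modes to the front. Then $I(i)$ is nonempty only for those modes, and it consists of at most $m$ intervals of the old order. The cost is $N+m^2$.

### 3. Conversion between fermions and spins

We implement on qubits the measurement of Kitaev's constraint used in Ref. [7].

First prepare the $b$ fermions in the state $|u\rangle$ by measuring every link variable. A wrong outcome is corrected by applying one $b$ operator of that link. For each link direction, the measured Pauli strings have total weight $O(N)$ in either row order or column order. This step has cost $N$.

Next append the matter state $|\phi\rangle$, order all modes by unit cell, and measure every $D_j$. A physical state has $\prod_jD_j=1$, so the number of negative outcomes is even. Join each negative site to a fixed root along a fixed path.

The product of link operators along these paths has $|u\rangle|\phi\rangle$ as an eigenvector. It anticommutes with exactly those $D_j$ whose outcomes were negative. Applying it therefore produces the normalized state $\prod_j(1+D_j)|u\rangle|\phi\rangle$. A fixed Clifford gate in each cell then separates the two spins from the two constraint qubits.

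For the reverse conversion, restore the constraint qubits and measure the link variables. The outcome is gauge equivalent to $u$. Applying the corresponding product of the $D_j$ returns $|u\rangle|\phi\rangle$.

All corrections are Pauli operators determined by parities of outcomes, so both conversions have cost $N$.

## Appendix B: Gaussian unitaries in constant depth

By the Bloch–Messiah decomposition [19], an even Gaussian unitary is a product of two number-conserving ones with a layer of disjoint two-mode gates between them. An odd one has an additional Majorana factor, which is a Pauli string. It therefore suffices to implement $a_x^\dagger\mapsto\sum_yV_{yx}a_y^\dagger$ for $V\in U(m)$.

We pass to first quantization by sorting random keys, as in the antisymmetrization methods of Ref. [20].

Prepare $m$ keys, each in a uniform superposition of $2^{\lceil2\log m\rceil}$ values. They are distinct with a known probability of at least $1/2$. An extra rotated qubit lowers the acceptance probability to exactly $1/4$. One Grover iteration then produces the uniform superposition $|\kappa\rangle$ of distinct keys. By (F2), this has polynomial cost.

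Consider an occupation state $|S\rangle$ with $S=\{x_1<\cdots<x_f\}$. Let $\pi(i)$ be the rank of the $i$th key among the first $f$ keys. Replace $S$ by the list $(x_{\pi(1)},\ldots,x_{\pi(f)})$, padded to length $m$ with a blank symbol. Sort the first $f$ keys, and multiply by $\operatorname{sgn}\pi$.

This map is injective, because the list determines both $S$ and $\pi$. The map, its inverse, and the sign require only comparisons and counting. By (F2), we can compute the output and erase the input at polynomial cost. The result is

$$
|S\rangle|\kappa\rangle\mapsto\frac1{\sqrt{f!}}\sum_\pi\operatorname{sgn}\pi\,|x_{\pi(1)},\ldots,x_{\pi(f)},\text{blanks}\rangle\,|\kappa_f\rangle ,
$$

where $|\kappa_f\rangle$ depends only on $f$.

Now use (F3) to apply $V$ to every list entry, acting trivially on the blank. This sends the antisymmetric state of $S$ to that of $S'$ with amplitude $\det V_{S'S}$, which is the required fermionic matrix element. Undoing the conversion and the preparation of $|\kappa\rangle$ completes the circuit.

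## Appendix C: Construction of the local approximations

We use qubitization and polynomial completion, as in quantum signal processing [21].

The matrix

$$
S=\bigoplus_a\begin{pmatrix}0&T_a\\-T_a^T&0\end{pmatrix}
$$

is antisymmetric and orthogonal on $2n$ copies of the lattice. Its compression to the unit vector $\bigoplus_a\sqrt{\lambda_a/2\Lambda}\,(1,1)$ in the space of copies is $A/\Lambda$. Rotate the copies so that this vector comes first, and write

$$
S=\begin{pmatrix}A/\Lambda&F\\-F^T&G\end{pmatrix},\qquad W=S\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\frac{W-W^T}2=\begin{pmatrix}A/\Lambda&0\\0&-G\end{pmatrix}.
$$

Orthogonality of $S$ gives $FF^T=1-AA^T/\Lambda^2$ and $GG^T=1-F^TF$. On the infinite vortex-free lattice, $\|F\|^2\le1-\delta^2$, and hence $|X|\ge\delta$.

Define

$$
f_\ell(x)=x\sum_{j=0}^{\ell-1}4^{-j}\binom{2j}{j}(1-x^2)^j .
$$

The infinite series sums to $\operatorname{sgn}x$ for $0<|x|\le1$, and its coefficients are positive and decreasing. On $[-1,1]$, therefore,

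$$
|f_\ell(x)|\le1,\qquad|f_\ell(x)-\operatorname{sgn}x|\le(1-x^2)^\ell .
$$

The matrix $P=-if_\ell(-iX)$ is real and antisymmetric. The function $1-f_\ell(\sin\omega)^2$ is an even, nonnegative trigonometric polynomial. By the Fejér–Riesz theorem, it equals $|q(e^{i\omega})|^2$ for a real polynomial $q$ of degree at most $4\ell$.

Since $W$ is orthogonal, $Q=q(W)$ commutes with $P$ and satisfies $QQ^T=Q^TQ=1+P^2$. It follows that

$$
\Gamma_\ell=\begin{pmatrix}P&Q\\-Q^T&-P\end{pmatrix}
$$

is antisymmetric and squares to $-1$ in every vortex configuration. Its range is $O(\ell)$.

Next define the target on all copies. Let $\widehat P=\Gamma\oplus G/|G|$, choosing any pure covariance matrix on the even-dimensional kernel of $G$. Set $\widehat\Gamma=\widehat P\oplus(-\widehat P)$. Let $\Pi$ project onto $|X|<\delta/2$, and put $\eta=(1-\delta^2/4)^\ell$. Outside the range of $\Pi$ we have $\widehat P=-X/|X|$, so

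$$
\|(P-\widehat P)(1-\Pi)\|\le\eta .
$$

Suppose there is no vortex within distance $r$ of $i$. A polynomial of degree at most $4\ell$ in $W$ and $W^T$ then acts on $e_i$ as it does on the infinite vortex-free lattice, up to a gauge transformation. In particular, $\|Qe_i\|$ and $\|Q^Te_i\|$ are at most $\sqrt{2\eta}$.

The polynomial $h(x)=[(1-x^2)/(1-\delta^2/4)]^\ell$ is at least 1 for $|x|\le\delta/2$ and at most $\eta$ for $\delta\le|x|\le1$. The same comparison gives

$$
\|\Pi e_i\|\le\|h(-iX)e_i\|\le\eta .\tag{C1}
$$

Since $\|P-\widehat P\|\le2$, we obtain $\|(P-\widehat P)e_i\|\le3\eta$. Thus

$$
\|(\Gamma_\ell-\widehat\Gamma)e_i\|\le3\eta+\sqrt{2\eta}\le5\sqrt\eta ,
$$

which implies Eq. (4).

## Appendix D: Routing rarely active packets

We describe one round for identical *units* of $s$ qubits. Each unit contains a flag and requires a flag-controlled gate of cost $\rho s$. We assume Eqs. (9) and (10). In the first round, the units are the packets.

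### 1. Assigning processors

For all $d,\chi\ge3$, there is a $d$-regular graph with $d^{O(\chi)}$ vertices and no cycle shorter than $\chi$ [22]. Take $d=2^g$ and $\chi=2g+5$. The graph has $K=2^{O(g^2)}$ edges and $2K/2^g$ vertices.

Group the units into *bundles* of $b=K^{C_0}$ units, where $C_0$ is a large constant. Group the bundles into *districts* of $K$ bundles. In each district, place one bundle on every edge of the graph and five processors at every vertex. A processor holds one whole bundle.

An edge is *active* if its bundle contains a raised flag. A district *overflows* if more than $2^g$ of its edges are active. Nothing is routed in an overflowing district during this round.

In any other district, define for each vertex

$$
\mu(v)=\sum_{\text{paths from }v}2^{-\text{length}} .
$$

The sum runs over simple paths of active edges with length at most $g+2$, including the path of length zero. Assign each active edge to its endpoint with smaller $\mu$, breaking ties by label.

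We claim that each vertex receives at most five edges. Let $vv'$ be active, and let $\mu_{v'}$ be the contribution to $\mu(v)$ from paths that start along this edge. The paths from $v'$ fall into three classes.

- Those that start along $v'v$ contribute at most $[\mu(v)-\mu_{v'}]/2$.
- The others of length at most $g+1$ contribute exactly $2\mu_{v'}$.
- The remaining ones have length $g+2$. Their last edges are distinct, since there are no short cycles. They contribute at most $2^g2^{-g-2}\le\mu(v)/4$.

Hence

$$
\mu(v')\le\tfrac34\mu(v)+\tfrac32\mu_{v'} .
$$

If the edge is assigned to $v$, then $\mu(v')\ge\mu(v)$, and so $\mu_{v'}\ge\mu(v)/6$. Because $\sum_{v'}\mu_{v'}=\mu(v)-1$, this happens for at most five neighbors. Ranking the assigned edges at each vertex gives every active bundle its own processor.

### 2. Cost of one round

We show that each step has cost $Kbs$ per district, which is proportional to the district's size.

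*Finding the active edges.* Each bundle needs one OR, of cost $b\log b=O(bg^2)=O(bs)$.

*Computing the assignment.* Each path in the definition of $\mu$ is determined by its endpoints, so there are $O(K^2)$ of them. The overflow bit and the assignment require AND gates, sums, and comparisons. By (F2), their cost is $\mathrm{poly}(K)$, which is at most $b$ for large $C_0$. Let $x_{eP}=1$ if edge $e$ is assigned to processor $P$, and let $x_{eP}=0$ otherwise.

*Moving the data.* Let $y_e$ be the contents of a bundle and $z_P$ those of a processor, initially zero. Apply

$$
z_P\mapsto z_P\oplus\bigoplus_ex_{eP}\,y_e,\qquad\text{then}\qquad y_e\mapsto y_e\oplus\bigoplus_Px_{eP}\,z_P .
$$

The assignment is a matching, so this moves each active bundle coherently into its processor. Each edge is wired to only ten processors. Fan-out, one layer of Toffoli gates, and parity gates therefore implement each map at cost $Kbs$.

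*Applying the gates.* The processors act on all the units they hold, at total cost $5(2K/2^g)\,b\rho s\le10Kbs$. Idle processors contain only lowered flags and do nothing.

We then move the bundles back. The flags have not changed, so we can uncompute all control bits except the overflow bit of each district.

### 3. Later rounds

An overflowing district contains at least $2^g$ raised flags. For large $g$, we have $Kbp\le2^{O(g^2)-g^3}\le1/2$. By Eq. (9) and a union bound, any $j$ specified districts all overflow with probability at most

$$
(Kbp)^{2^gj}\le\big(2^{-2^g}\big)^j .\tag{D1}
$$

Thus the overflow bits again satisfy Eq. (9), now with $p'=2^{-2^g}$.

In the next round, the districts become the units and their overflow bits become the flags. The gate on a unit in round $t$ applies $\mathcal E$ to each original packet whose own flag and whose $t-1$ enclosing overflow bits are all raised. Its cost per qubit is $O(\rho+t^2)$.

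The new parameter is $g'=\min\{\lfloor2^{g/3}\rfloor,g_*\}$. The new units have at least $2^g\ge g'^2$ qubits, and $p'\le2^{-g'^3}$. Since $g$ increases in every round, $\rho+t^2=O(2^{g'})$. Equation (10) therefore persists, up to a fixed constant in the processor cost.

A district always has $2^{O(g_*^3)}=o(N)$ qubits, so padding the last one with empty units is harmless. The stored overflow bits number $O(N)$ in total. We uncompute them in reverse order at the end.

Each flagged packet is served exactly once, in the first round in which its district does not overflow. The circuit is therefore exact on every flag configuration with no overflow in the last round. By Eq. (D1), the other configurations have probability $O(N)\,2^{-2^{g_*}}$. This gives Eq. (11).

## Appendix E: Operations near the vortices

Set $\ell=\ell_m$. The *core* consists of all Majorana operators within distance $r_0\ell$ of a vortex, so it has size $O(M\ell^2)$. Let $N'=4nN$ be the number of unprimed Majorana operators.

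### 1. Braiding and readout

Suppose that a real orthogonal projector $\Pi'$ satisfies $\|\Pi'e_i\|\le\xi<1/\sqrt{N'}$ for all $i$ outside the core. Let $Z$ be an isometry onto its range.

Deleting the rows of $Z$ outside the core changes it by at most $\sqrt{N'}\xi$. The polar part of the truncated matrix is then an isometry $Y$ supported in the core, with

$$
\|Y-Z\|\le2\sqrt{N'}\,\xi .
$$

Every orthogonal transformation of the range of $\Pi'$ is a product of at most $N'$ reflections. The corresponding Gaussian unitary is, up to a phase, a product of at most $N'$ operators $c(Zv)$ with unit vectors $v$. Replace each by $c(Yv)$. Since $\|c(v)\|=\|v\|$ for real $v$, the error is $O(N^{3/2}\xi)$.

The new operator is a Gaussian unitary on the core. After the core is moved to the front of the order, its total cost is $N+\mathrm{poly}(M\ell)$.

A coherent measurement of disjoint bilinears $ic(Zv)c(Zv')$ is a product of at most $N'/2$ controlled flips of pointer qubits. The same replacement changes it by $O(N^{3/2}\xi)$. To implement it, rotate the vectors $Yv$ to coordinate axes with a Gaussian unitary on the core, measure the resulting qubits, and rotate back.

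By Eq. (C1), the bound modes satisfy the hypothesis with $\xi=\eta$. For large $C'$ in Eq. (12), the error is below $\varepsilon$. Together with the conversions of Appendix A, this proves the claims of Sec. V.

### 2. Last step of the preparation

Let $E=\Gamma_\ell-\widehat\Gamma$. By Eq. (4), $\|Ee_i\|\le\zeta\equiv5e^{-\delta^2\ell/8}$ outside the core. The matrix

$$
E^2=-2-\Gamma_\ell\widehat\Gamma-\widehat\Gamma\Gamma_\ell
$$

commutes with both covariance matrices. So does the spectral projector $\Pi'$ onto $|E|>\sqrt\zeta$. Outside the core,

$$
\|\Pi'e_i\|\le\|Ee_i\|/\sqrt\zeta\le\sqrt\zeta .
$$

Both covariance matrices restrict to pure states on the range of $\Pi'$, so an orthogonal transformation of that subspace maps one to the other. By the preceding subsection, we can apply it with error $O(N^{3/2}\sqrt\zeta)$.

After the ideal transformation, the covariance matrix $\widetilde\Gamma$ satisfies $\|\widetilde\Gamma-\widehat\Gamma\|\le\sqrt\zeta$. The expected number of quasiparticles above $|\widehat\Gamma\rangle$ is

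$$
\tfrac14\operatorname{Tr}\big[\widehat\Gamma(\widetilde\Gamma-\widehat\Gamma)\big]\le\tfrac14N'\sqrt\zeta ,
$$

and this bounds the infidelity. The total trace distance is therefore $O(N^{3/2}\zeta^{1/4})$, which is below $\varepsilon/2$ for large $C'$.
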